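\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Quantum strong cosmic censorship holds generically,\\ and its very strong form is false}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ju\'arez-Aubry conjectured that a generic pure Hadamard state cannot be continued as a Hadamard state to a Cauchy horizon. He also conjectured that, in semiclassical gravity, the regular part of the two-point function generically fails to be locally integrable there. For the Klein-Gordon field we prove the first conjecture and disprove the second. The first holds on every manifold, for every mass and curvature coupling, when the metric and the state are generic in the sense of Baire. No symmetry is assumed. The second fails for every minimally coupled solution with an edgeless initial surface in a strongly causal four-dimensional spacetime. In fact, an upper bound on the energy density puts the regular part in $L^r$ up to the horizon for all $r<2$, and this range is sharp.
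\end{abstract}

\section{Introduction}

In 1997 Kay, Radzikowski and Wald proved that a linear quantum field cannot stay regular on a compactly generated Cauchy horizon \cite{KRW}. Singular behaviour has since been found at the boundaries of double cones and at the inner horizons of charged and rotating black holes. Ju\'arez-Aubry \cite{JA} proposed that these are instances of one law, and used it to argue that semiclassical evaporation ends in a singularity rather than in information loss.

He stated the law in two strengths. \emph{Quantum strong cosmic censorship} asserts that, generically, a pure Hadamard state on a domain of dependence $D$ in a spacetime $(M,g)$ has no Hadamard extension to $\overline D$. \emph{Quantum very strong cosmic censorship} adds the hypothesis that the semiclassical Einstein equations hold in $D$. It asserts that, generically, there is not even an extension whose two-point function differs from a Hadamard parametrix by a locally integrable function, or by a distribution.

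Here we decide both conjectures for the Klein-Gordon field. The word ``generic'' is left undefined in \cite{JA}, and we take it in the sense of Baire category.

In Sec.~\ref{sec:QSCC} we prove the first conjecture for arbitrary Cauchy horizons. The main difficulty is that a general horizon has no blueshift to exploit, and on some backgrounds every state extends. We show that a non-meagre set of extendible states forces an estimate on all classical solutions. We then show that arbitrarily small changes of the metric, made far back along a horizon generator, destroy this estimate.

In Sec.~\ref{sec:semi} we disprove the second conjecture. If the metric is smooth at the horizon, the semiclassical equations bound the energy density there. We turn this into a bound on the two-point function by means of an energy inequality along almost null geodesics. Sec.~\ref{sec:final} discusses black hole evaporation and what remains open.

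\section{Quantum strong cosmic censorship}
\label{sec:QSCC}

Throughout, $M$ is a connected manifold of dimension $n\ge4$, and $g$ is a smooth time-oriented metric of signature $(-+\dots+)$. The field equation is $Pu=0$, where $P=-\Box+m^2+\xi R$, $m\geq0$ and $\xi\in\mathbb R$. We write $E$ for the commutator function and $J=J^+\cup J^-$. Lengths of tensors refer to a fixed Riemannian metric. We write $|u|_k(x)$ for the length of the collection of derivatives of $u$ of order at most $k$. For functions of two points we allow $k$ derivatives in each, so that $|u\otimes u|_k(x,x')=|u|_k(x)|u|_k(x')$.

\subsection{The quantum strong cosmic censorship theorem}

Let $S$ be a connected, spacelike, acausal, embedded hypersurface, not necessarily closed. Its domain of dependence $D=D_g(S)$ is open, causally convex and globally hyperbolic. The closed achronal sets of \cite{JA} are covered: replace such a set by a spacelike acausal Cauchy surface \cite{BS} of a component of the interior of its domain of dependence.

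The boundary $\partial D$ consists of the edge $\overline S\setminus S$ and the horizons $H^\pm=\partial D\cap I^\pm(S)$. From each point of $H^+$ there issues a past-directed null geodesic in $H^+$, a generator, which is past-inextendible or ends on the edge. Moreover,
\begin{equation}
I^-(H^+)\cap I^+(S)\subset D. \label{past}
\end{equation}
For these facts see \cite[Ch.~14]{ONeill}, applied after deleting the edge from $M$. Statements about $H^-$ follow by time reversal.

A Hadamard state is a regular state $\omega$ on the Weyl algebra of $D$, with generators $W(f)$, whose two-point function $\omega_2$ satisfies the Hadamard condition \cite{Rad}. Two such two-point functions differ by a smooth, real, symmetric bisolution.

\begin{defn}
Let $U$ be relatively compact in a convex normal neighbourhood with Hadamard parametrix $H$. A Hadamard state is {\bf $k$-regular on $U$} if $\omega_2-H$ is smooth on $(U\cap D)^2$ and $|\omega_2-H|_k$ is bounded there. It is {\bf $k$-regular at $p\in\partial D$} if this holds for some neighbourhood $U$ of $p$.
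\end{defn}

A state with a Hadamard extension to $\overline D$ is $k$-regular at every boundary point for every $k$, whichever algebra is attached to $\overline D$.

\begin{defn}
The {\bf state space} $\mathcal P$ is either the set of all pure Hadamard states on $D$ or the set of pure quasi-free ones. Convergence in $\mathcal P$ means convergence of each $\omega(W(f))$, together with convergence of differences of two-point functions in $C^\infty(D\times D)$.
\end{defn}

\begin{defn}
Fix $N\ge3$ and an open set $\mathcal O$ of $N$-jets of Lorentzian metrics for which a given vector field $Z$ is timelike. Let $\mathcal G$ be the set of smooth metrics whose $N$-jets lie in $\mathcal O$ and for which $S$ is spacelike and acausal. It carries the topology of smooth convergence on compact sets. For $g_0\in\mathcal G$, let $\mathcal G(g_0)\subset\mathcal G$ consist of the metrics whose causal cones lie inside those of $g_0$, and agree with them outside $D_{g_0}$. We call $\mathcal G$ and $\mathcal G(g_0)$ {\bf spaces of backgrounds}.
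\end{defn}

In $\mathcal G$ the horizon moves with the metric. All metrics in $\mathcal G(g_0)$ have the same domain $D$. Indeed, narrowing the cones cannot shrink $D$, and an inextendible $g_0$-causal curve that misses $S$ misses all of $D_{g_0}$, so it stays causal.

All these spaces are completely metrisable (see the appendix). A property is {\bf generic} if it holds outside a meagre set.

\begin{defn}
A point of $H^+$ is {\bf imprisoned} if a generator issuing from it is past-inextendible and stays in a compact set. A point $p\in\partial D$ has {\bf non-compact shadow} if, for every neighbourhood $U$ of $p$, the set $J(U\cap D)\cap S$ lies in no compact subset of $S$.
\end{defn}

\begin{thm}[Quantum strong cosmic censorship]
\label{T1}
Let $k=2N+2n+7$. For a generic metric in any space of backgrounds, the following hold.
\begin{enumerate}[(i)]
\item A generic $\omega\in\mathcal P$ is not $k$-regular at any non-imprisoned point of $\partial D$.
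\item If there is an imprisoned point, then at some point of $\partial D$ no Hadamard state is $0$-regular.
\end{enumerate}
In particular, whenever $\partial D\neq\emptyset$, a generic pure Hadamard state has no Hadamard extension to $\overline D$.
\end{thm}

Strongly causal spacetimes have no imprisoned points, so in them the Hadamard condition fails on the whole boundary. At points with non-compact shadow more is true, and the metric need not be generic.

\begin{thm}
\label{T2}
For every metric, a generic $\omega\in\mathcal P$ has the following property. If $p\in\partial D$ has non-compact shadow, then $\omega_2$ has no extension as a distribution to any neighbourhood of $(p,p)$.
\end{thm}

This applies at edges, and to the Cauchy horizons of asymptotically flat Reissner-Nordstr\"om and Kerr black holes and of anti-de Sitter spacetime.

\begin{rem}
On the genericness of the metric: It cannot be dropped from Theorem \ref{T1}. An example in \cite{JA} removes a point from a globally hyperbolic spacetime and rescales the metric conformally. If $S$ is a Cauchy surface of the original spacetime lying below that point, every Hadamard state of the conformally invariant field extends. On the other hand, $\mathcal O$ may prescribe arbitrarily fast approach to $g_0$ at infinity, in any finite number of derivatives. So the metrics of Theorem \ref{T1} are dense in the Whitney topology.
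\end{rem}

\begin{rem}
On the other hypotheses of the conjecture: We use neither $F$-locality nor the strictly partial Cauchy condition of \cite{JA}, so both of its versions of the conjecture follow. Inextendibility of $(M,g)$ is not used either. We show in the appendix that it is itself generic near any stably causal metric.
\end{rem}

\subsection{Earlier results}

To our knowledge, the conjecture had been established only in special geometries.
\begin{enumerate}
\item The theorems of \cite{KRW} treat base points of compactly generated horizons. Part (ii) of Theorem \ref{T1} is their argument, and we include it for completeness.
\item Fewster and Verch \cite{FV} exclude regular extensions of pure states from double cones.
\item For stationary black holes see \cite{HWZ,HKZ,HK,ZCOO,PRS,CPT,SM}. In particular, \cite{HWZ,HK} isolate a state-independent quadratic divergence of the energy flux, whose coefficient is evaluated numerically. Our theorems give no such rates, but they need no symmetry and no numerical input.
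\item Generic blow-up of classical test fields is known for certain compact horizons \cite{RR} and for black holes, see e.g.\ \cite{LO}. Compactness of the shadow of a horizon point appears in classical formulations of censorship, see \cite{LM}.
\end{enumerate}

\subsection{Three kinds of boundary point}

Up to time reversal, every point of $\partial D$ falls under one of the cases below.

\begin{lem}
\label{L:geo}
\begin{enumerate}[(a)]
\item If $p$ lies on the edge, or on a generator that ends on the edge, then $p$ has non-compact shadow.
\item Suppose that a generator from $p\in H^+$ is contained in no compact set. Then, for every neighbourhood $U$ of $p$ and every compact $K\subset M$, some null geodesic in $D\cap I^+(S)$ runs from a point outside $K$ to a later point in $U$.
\item If $p$ is imprisoned, no Hadamard state is $0$-regular at any past accumulation point of the imprisoned generator.
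\end{enumerate}
\end{lem}

\begin{proof}
(a) The claim is clear on the edge. Suppose that the generator ends at an edge point $e$. By \eqref{past}, there are points of $D\cap I^+(S)\cap I^-(p)$ arbitrarily close to $e$, and each lies in the past of a point of $U\cap D$. The past-directed integral curve of a timelike vector field from such a point enters $I^-(e)$ after a short time. Since $I^-(e)$ misses $S$, the curve has already met $S$, close to $e$. So the shadow accumulates at $e\notin S$.

(b) Take a compact segment of the generator from $p$ to a point outside $K$. Approximate it by past-directed null geodesics that start in $I^-(p)$. Close approximants lie in $I^+(S)$, and hence in $D$ by \eqref{past}.

(c) Let $U$ be a neighbourhood of the accumulation point, inside a small convex normal neighbourhood $\mathcal C$. The generator cannot remain in $\overline{\mathcal C}$, so some segment of it leaves $\overline{\mathcal C}$ and has both ends in $U$. As in (b), the same holds for a null geodesic segment in $D$. Its end points $y,y'$, with their cotangent vectors, define a point of $WF(\omega_2)$ \cite{Rad}. If this point belonged to $WF(H)$, the same geodesic would also join $y$ to $y'$ inside $\mathcal C$. This would give a closed causal curve in $D$. Hence $\omega_2-H$ is not smooth on $(U\cap D)^2$.
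\end{proof}

\subsection{From states to classical solutions}

For a smooth solution $u$ on $D$, let $\|u\|_{K,l}$ be the $C^l$ norm on $K\subset S$ of its Cauchy data $(u,Zu)|_S$. Call an open set $U$ {\bf $k$-tame} if there are a compact $K\subset S$ and constants $l,C$ such that
\begin{equation}
\sup_{U\cap D}|u|_k\le C\|u\|_{K,l}\quad\text{for all smooth solutions }u. \label{tame}
\end{equation}

\begin{prop}
\label{P:red}
\begin{enumerate}[(i)]
\item Consider the states in $\mathcal P$ for which there is a $j$ such that $\omega_2(f,f)\le j\|f\|_{C^j}^2$ for all real $f\in C_0^\infty(U\cap D)$. If they form a non-meagre set, there is a compact $K\subset S$ such that every solution whose data vanish on $K$ vanishes on $U\cap D$.
\item If the states in $\mathcal P$ that are $k$-regular on $U$ form a non-meagre set, then $U$ is $k$-tame.
\end{enumerate}
\end{prop}

\begin{proof}
Let $h$ be a real test function, $u=Eh$ and $u(f)=\int uf$. The maps $f\mapsto f\pm u(f)h$ preserve $E$, fix the range of $P$, and are mutually inverse because $u(h)=0$. They therefore define automorphisms of the Weyl algebra. These take $\omega$ to states $\omega^{h,\pm}$ with
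\begin{equation}
\omega_2^{h,\pm}=\omega_2\pm\big(u\otimes\omega_2(h,\cdot)+\omega_2(\cdot,h)\otimes u\big)+\mu(u)\,u\otimes u,\qquad \mu(u)=\omega_2(h,h).
\end{equation}
By the Hadamard condition, $\omega_2(h,\cdot)$ and $\omega_2(\cdot,h)$ are smooth. Purity and the quasi-free property are preserved, so $\omega^{h,\pm}\in\mathcal P$. The quadratic form $\mu$ is positive definite, since $|E(f,h)|^2\le4\omega_2(f,f)\omega_2(h,h)$. We shall use the identity
\begin{equation}
\tfrac12\big(\omega_2^{h,+}+\omega_2^{h,-}\big)-\omega_2=\mu(u)\,u\otimes u. \label{avg}
\end{equation}

The set in (i) is a union of closed sets $F_j$. So is the set in (ii), with $F_j$ defined by $|\omega_2-H|_k\le j$ on $(U\cap D)^2$. In either case some $F_j$ contains a neighbourhood of a state $\omega$. We may assume that this neighbourhood constrains a state only on a compact set $K_0\subset D$. Let $K\subset S$ be a compact neighbourhood of $J(K_0)\cap S$.

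Suppose that $u$ has compactly supported data that vanish on $K$. Then $u=Eh$ for some $h$, and $u$ vanishes near $K_0$. Hence $\omega^{\lambda h,\pm}\in F_j$ for all real $\lambda$. By \eqref{avg}, $\lambda^4\mu(u)\,u\otimes u$ stays bounded on $(U\cap D)^2$, as a distribution, when $\lambda\to\infty$. So $u=0$ on $U\cap D$. A locally finite decomposition of the data removes the assumption of compact support. This proves (i), and the same conclusion holds under the hypothesis of (ii).

To finish (ii), let $K'$ be a compact neighbourhood of $K$ in $S$. Consider the Fr\'echet space of solutions with data supported in $K'$. On it we can choose $h$ to depend linearly and continuously on $u$, with support in a fixed compact set. Then $\omega^{h,\pm}\to\omega$ as $u\to0$. By \eqref{avg}, there is a convex symmetric neighbourhood $\mathcal V$ of zero on which
\[
\mu(u)\sup_{U\cap D}|u|_k^2\le2j .
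\]
Fix $0\neq u_0\in\frac12\mathcal V$. For $u\in\frac12\mathcal V$, the parallelogram law gives $\mu(u_0\pm u)\ge\mu(u_0)$ for at least one sign. Hence $\sup_{U\cap D}|u|_k\le2(2j/\mu(u_0))^{1/2}$. This proves \eqref{tame}, with $K'$ in place of $K$, for data supported in $K'$. For general data, multiply by a cutoff that equals $1$ on $K$ and is supported in $K'$. By the previous paragraph this does not change $u$ on $U\cap D$.
\end{proof}

Conversely, if $U$ is $k$-tame, we can apply \eqref{tame} in each variable to a difference of two-point functions. This gives a zero-one law: for every metric, the states that are $k$-regular on $U$ form either all of $\mathcal P$ or a meagre subset.

\begin{proof}[Proof of Theorem \ref{T2}]
A distribution satisfies the bound in Proposition \ref{P:red}(i) on small open sets, and $M$ has a countable base. So it suffices to show that the conclusion of Proposition \ref{P:red}(i) confines $J(U\cap D)\cap S$ to a compact set.

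Let $\widehat K$ be the union of $K$ with the relatively compact components of $S\setminus K$. It is compact, because $S$ is a connected manifold. Suppose that $x\in U\cap D$ and that the compact set $J(x)\cap S$ meets some other component. That component then contains a boundary point $y$ of $J(x)\cap S$. Either $y=x$, or a null geodesic joins $y$ to $x$. By propagation of singularities, some distributional data supported near $y$, and away from $K$, give a solution that is singular at $x$. Smoothing these data gives solutions that vanish near $x$ and converge to it, which is a contradiction. Hence $J(U\cap D)\cap S\subset\widehat K$.
\end{proof}

\subsection{Perturbing the metric}

Fix a space of backgrounds, a compact exhaustion $K_j$ of $S$, and $k=2N+2n+7$. For a relatively compact open set $U$, let $\mathcal F_{U,j}$ be the set of metrics for which \eqref{tame} holds with $K=K_j$ and $l=C=j$.

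The set $\mathcal F_{U,j}$ is closed. To see this, let $g_i\to g$ and $x_i\to x\in D_g$. Any sequence of inextendible $g_i$-causal curves through $x_i$ has an inextendible $g$-causal limit curve through $x$ \cite{Ming}, and this curve crosses $S$. So for large $i$ a neighbourhood of $x$ lies in $D_{g_i}$, and the causal curves joining it to $S$ stay in a fixed compact subset of $D_g$. The energy estimates are then uniform in $i$. Solutions with fixed data therefore converge smoothly near $x$, and \eqref{tame} passes to the limit.

\begin{prop}
\label{P:pert}
If $g$ and $U$ satisfy the conclusion of Lemma \ref{L:geo}(b) for every compact $K$, then $g$ is not an interior point of any $\mathcal F_{U,j}$.
\end{prop}

\begin{proof}
Suppose that it is. Then there is a compact $K\supset\overline U$ such that $\mathcal F_{U,j}$ contains every background that agrees with $g$ on $K$. Take a null geodesic in $D\cap I^+(S)$ from $q\notin K$ to $x\in U$, and let $\kappa$ be its cotangent vector at $q$. Let $B_q$ and $B_x$ be small coordinate balls about $q$ and $x$. We take their closures in $(D\cap I^+(S))\setminus K$ and in $U\cap D$ respectively.

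\emph{Step 1: the perturbation.} Choose a null covector field $\theta$ near $\overline{B_q}$ with $\theta^a\kappa_a\ne0$ at $q$, and set
\[
g_\eta=g+\eta\,\theta\otimes\theta,\qquad 0\le\eta\in C_0^\infty(B_q),\quad\|\eta\|_{C^N}\le\delta .
\]
The cones of $g_\eta$ lie inside those of $g$. So for small $\delta$ the metric $g_\eta$ is in our space of backgrounds, and $D_{g_\eta}\supset D_g$. Its volume form is that of $g$, and its inverse is $g^{ab}-\eta\theta^a\theta^b$.

By prescribing data on a Cauchy surface through $q$, choose a solution $u$ with $u(q)\ne0$ and $\theta^a\nabla_au(q)\ne0$. The part of $(P_{g_\eta}-P)u$ that is linear in $\eta$ is
\begin{equation}
L\eta=\nabla_a(\eta\theta^a\theta^b\nabla_bu)+\xi u\big[\nabla_a\nabla_b(\eta\theta^a\theta^b)-\eta R_{ab}\theta^a\theta^b\big].
\end{equation}
The operator $L$ has order two if $\xi\neq0$ and order one if $\xi=0$. In both cases it is elliptic at $(q,\pm\kappa)$.

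\emph{Step 2: an interpolation inequality.} Let $u_\eta$ be the solution for $g_\eta$ with the same data as $u$, and put $v=u_\eta-u$. Since $g_\eta\in\mathcal F_{U,j}$, we have $|v|_k\le C$ on $B_x$, uniformly in $\eta$. Also, $v$ is the retarded solution of $P_{g_\eta}v=-(P_{g_\eta}-P)u$. The energy estimate gives $\|v\|_{H^2(B_q)}\le C\|\eta\|_{C^3}$. Consequently
\[
Pv=-L\eta+e,\qquad \operatorname{supp}e\subset B_q,\qquad\|e\|_{L^2}\le C\|\eta\|_{C^N}^2 .
\]
Let $E^-$ be the advanced Green operator of $P$. Let $\psi$ be a test function supported in a fixed smaller ball about $x$. From $\langle v,\psi\rangle=\langle Pv,E^-\psi\rangle$ we obtain
\[
|\langle L\eta,E^-\psi\rangle|\le C\|\psi\|_{H^{-k}}+C\|\eta\|^2_{C^N}\|\psi\|_{L^2}.
\]
Rescale $\eta$ so that $\|\eta\|_{C^N}=\delta(\|\psi\|_{H^{-k}}/\|\psi\|_{L^2})^{1/2}$, which is at most $\delta$. By linearity of the left side,
\begin{equation}
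|\langle L\eta,E^-\psi\rangle|\le C\|\eta\|_{C^N}\|\psi\|_{H^{-k}}^{1/2}\|\psi\|_{L^2}^{1/2} \label{interp}
\end{equation}
for all $0\le\eta\in C_0^\infty(B_q)$. The sign condition can be dropped for $\eta$ supported in a smaller ball about $q$. Indeed, if $\chi\geq0$ is a cutoff equal to $1$ on that ball, then $\eta$ is the difference of the non-negative functions $\eta+\|\eta\|_\infty\chi$ and $\|\eta\|_\infty\chi$.

Now put $s=N+n+3$, so that $2s<k$, and let $\psi\in H^{-s}$ be supported close to $x$. A Littlewood-Paley decomposition, multiplied by a fixed cutoff, gives $\psi=\sum_{i\geq0}\psi_i$ with $\|\psi_i\|_{L^2}\le C2^{is}$ and $\|\psi_i\|_{H^{-k}}\le C2^{i(s-k)}$. The bounds \eqref{interp} for the $\psi_i$ are summable. So near $q$ the distribution $L^tE^-\psi$, where $L^t$ is the transpose, has order at most $N$. In particular it lies in $H^{-N-n}_{\rm loc}$. By ellipticity,
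\begin{equation}
E^-\psi\in H^{-N-n}\ \text{microlocally at }(q,\kappa). \label{toogood}
\end{equation}

\emph{Step 3: a contradiction.} We use \cite[Theorem 26.1.5]{Hor}. Given a compact, non-self-intersecting segment of a null bicharacteristic and $s_0\in\mathbb R$, it provides a distribution $z$ with the following properties. The wave front set of $z$ is the cone over the segment, and that of $Pz$ is the cone over its ends. Moreover, $z\in H^{t}_{\rm loc}$ for all $t<s_0$, and $z\notin H^{s_0}$ microlocally at each point of the segment.

Take $s_0=-N-n$, and let the segment run from a point $q'$ slightly before $q$ to $x$. After cutting off, $z$ has compact support in $D$. Up to a test function, $Pz=\psi+\psi'$, with $\psi\in H^{-s}$ supported close to $x$ and $\psi'$ supported close to $q'$. Now $z=E^-Pz$, and $E^-\psi'$ vanishes near $q$. So $z-E^-\psi$ is smooth near $q$, and \eqref{toogood} contradicts the choice of $z$.
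\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Part (ii) is Lemma \ref{L:geo}(c). For (i), let $U$ range over a countable base of relatively compact open sets. The boundary of each closed set $\mathcal F_{U,j}$ is nowhere dense, so a generic $g$ lies on none of these boundaries.

Fix such a $g$. Suppose that $U$ contains a point as in Lemma \ref{L:geo}(b), or its time reverse. By Proposition \ref{P:pert}, $g$ lies in no $\mathcal F_{U,j}$, so $U$ is not $k$-tame. By Proposition \ref{P:red}(ii), the states that are $k$-regular on $U$ form a meagre set. The union of these sets over the base is still meagre. The remaining non-imprisoned points have non-compact shadow by Lemma \ref{L:geo}(a). Theorem \ref{T2} covers them, since the two-point function of a $0$-regular state extends as a distribution.
\end{proof}

\section{Implications for semiclassical gravity}
\label{sec:semi}

In this section $n=4$. Theorem \ref{T2} shows that, on a fixed background, generic states are often as singular as very strong censorship demands. We now show that the semiclassical Einstein equations rule this out.

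\begin{thm}
\label{T3}
Let $\xi=0$, and let $(M,g)$ be strongly causal at $p\in H^+$. Let $\omega$ be any Hadamard state on $D$ such that, near $p$,
\begin{equation}
\omega(T_{ab})X^aX^b\le C|X|^2\quad\text{for all timelike }X. \label{energy}
\end{equation}
Then $p$ has a neighbourhood $U$ such that $\omega_2-H\in L^r((U\cap D)^2)$ for all $1\le r<2$.
\end{thm}

No regularity of the horizon is assumed. The proof starts from Fewster's worldline energy inequality \cite{Few}, evaluated with the Hadamard form as in \cite{FS}. The use of such inequalities to bound the field by its stress tensor is due to Sanders \cite{San}, who works inside a globally hyperbolic spacetime. What we add is control up to the boundary. Sampling along a fixed timelike direction would suggest fields of size $1/\epsilon$ at distance $\epsilon$ from the horizon, which is not integrable. Sampling along almost null geodesics gives $1/\sqrt\epsilon$.

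\subsection{An energy inequality along almost null geodesics}

Choose a causally convex, globally hyperbolic neighbourhood $\mathcal N\subset I^+(S)$ of $p$, inside a convex normal neighbourhood. Choose a Hadamard state $\omega^0$ on $\mathcal N$. Then $\omega_2^0-H$ is smooth on $\mathcal N^2$, and $w=\omega_2-\omega_2^0$ is smooth, real and symmetric on $(\mathcal N\cap D)^2$. It suffices to estimate $w$. The stress tensor of $\omega^0$ is smooth, so \eqref{energy} also holds for the point-split tensor
\begin{equation}
t_{ab}=\big[\nabla_{(a}\nabla_{b')}w-\tfrac12g_{ab}(\nabla^c\nabla_{c'}+m^2)w\big]_{x'=x}. \label{tab}
\end{equation}

Put $\|F\|_\omega=\omega_2(\overline F,F)^{1/2}$, and define $\|F\|_0$ in the same way from $\omega^0$. These are Hilbert seminorms on test functions. They extend to smooth densities on timelike curves and to their derivatives \cite{Few}.

Let $\gamma:[-1,1]\to D$ be a future-directed timelike geodesic in a fixed small compact neighbourhood of $p$. Set $\rho^2=-g(\dot\gamma,\dot\gamma)$. Let $e_0=\dot\gamma/\rho,e_1,e_2,e_3$ be a parallel orthonormal frame. For a function $a$ of the parameter $s$, define distributions
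\[
a_\gamma(\phi)=\int a\,\phi(\gamma)\,\dd s,\qquad F_i[a](\phi)=\int a\,\rho\,e_i^c\nabla_c\phi(\gamma)\,\dd s .
\]
Fix a real $\chi\in C_0^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. Put $f_\alpha=\chi\ee^{\ii\alpha s}$ and
\[
\nu(\alpha)=\sum_{i=0}^3\|F_i[f_\alpha]\|_\omega^2+m^2\rho^2\|(f_\alpha)_\gamma\|_\omega^2 .
\]
Define $\nu^0$ in the same way from $\omega^0$.

\begin{lem}
\label{L:qei}
With constants independent of $\gamma$, and for $a\in C_0^\infty(-\frac12,\frac12)$,
\begin{equation}
\int_0^\infty(\nu+\nu^0)\,\dd\alpha\le\frac{C}{\rho^2},\qquad \|F_i[a]\|_\omega\le\frac C\rho\|a\|_{H^3}. \label{qei}
\end{equation}
For each fixed $a$ we also have $\|a_\gamma\|_0\le C/\rho$.
\end{lem}

\begin{proof}
Let $g^{ab'}$ be the parallel propagator. Since $\sum_ie_i^ae_i^{b'}=g^{ab'}+2e_0^ae_0^{b'}$, the function $\nu^0(\alpha)$ is the value on $\overline{f_\alpha}\otimes f_\alpha$ of the kernel
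\[
G^0(s,s')=2\partial_s\partial_{s'}\omega_2^0+\rho^2\big(g^{ab'}\nabla_a\nabla_{b'}+m^2\big)\omega_2^0 ,
\]
restricted to $\gamma\times\gamma$. Let $\sigma$ be Synge's world function. The Hadamard form expresses $\omega_2^0$ as a combination of $\sigma^{-1}$, $\log\sigma$ and $1$, with smooth coefficients. Because $g^{ab'}\nabla_a\sigma\nabla_{b'}\sigma=-2\sigma$, the operator in brackets produces nothing worse than $\sigma^{-2}$. On $\gamma\times\gamma$ we have exactly $2\sigma=-\rho^2(s-s')^2$. Hence
\begin{equation}
\rho^2G^0=\sum_{l=1}^4\frac{A_l(s,s')}{(s-s'-\ii0)^l}+A_5(s,s')\log(s-s'-\ii0)+A_6(s,s'). \label{G0}
\end{equation}
No further terms supported at $s=s'$ can occur. Both sides have the same one-sided wave front set, and a non-zero distribution supported on that line does not.

All $s$-derivatives of $\gamma$ are bounded uniformly, and $\rho$ is bounded above. So the $A_l$ are bounded in $C^\infty$, uniformly in $\gamma$. Taking Fourier transforms in \eqref{G0} gives, for $\alpha\geq0$,
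\[
\nu^0(\alpha)\le C\rho^{-2}(1+\alpha)^{-2},\qquad\nu^0(-\alpha)\le C\rho^{-2}(1+\alpha)^3 .
\]
The same computation for $\omega_2^0$ itself gives the bound on $\|a_\gamma\|_0$.

Since $w$ is symmetric, $\nu-\nu^0$ is even. Fourier inversion and \eqref{energy} give
\[
\int_0^\infty(\nu-\nu^0)\,\dd\alpha=2\pi\int\chi^2\,t_{ab}\dot\gamma^a\dot\gamma^b\,\dd s\le C .
\]
This proves the first bound in \eqref{qei}. Evenness also gives $\nu(-\alpha)\le\nu(\alpha)+\nu^0(-\alpha)$. Thus $\int_{\mathbb R}(1+|\alpha|)^{-6}\nu\,\dd\alpha\le C\rho^{-2}$. The second bound follows from $F_i[a]=\frac1{2\pi}\int\hat a(\alpha)F_i[f_\alpha]\,\dd\alpha$ and the Cauchy-Schwarz inequality.
\end{proof}

Fix a real $b\in C_0^\infty(-\frac12,\frac12)$ with $\int b=1$. Let $c$ be the compactly supported $L^2$ function with $c'=b-\delta_0$. For a smooth real function $\phi$, integration by parts and Plancherel's theorem give
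\[
\phi(\gamma(0))=b_\gamma(\phi)+\frac1\pi\operatorname{Re}\int_0^\infty\hat c(\alpha)\,F_0[f_\alpha](\phi)\,\dd\alpha .
\]
Apply this to $\phi=w(f,\cdot)$, where $f\in C_0^\infty(\mathcal N\cap D)$ is real. Using $|w(f,F)|\le\|f\|_\omega\|F\|_\omega+\|f\|_0\|F\|_0$ and Lemma \ref{L:qei}, we find
\begin{equation}
|w(f,\gamma(0))|\le\big(\|f\|_\omega+\|f\|_0\big)\big(\|b_\gamma\|_\omega+C/\rho\big). \label{point}
\end{equation}

\subsection{How far the generators extend}

Choose Gaussian coordinates $(t,y)$ centred at $p$, so that $g=-\dd t^2+g_{ij}\dd y^i\dd y^j$. Near $p$ we have $D=\{t<h(y)\}$, where $h$ is Lipschitz. Fix a small ball $B$ about $y=0$ and a small $\delta_*>0$. For $y\in B$, let $\ell(y)\in[0,\delta_*]$ be the largest $\delta\le\delta_*$ such that a future-directed null geodesic from $(h(y),y)$ stays in $H^+$ for coordinate time $\delta$. The next lemma is a variant of the semiconvexity argument behind the area theorem \cite{CDGH}.

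\begin{lem}
\label{L:ell}
The set $\{y\in B:\ell(y)<\delta\}$ has volume at most $C\delta$. Hence $\int_B\ell^{-r/2}\dd y<\infty$ for $r<2$.
\end{lem}

\begin{proof}
Let $G_{ij}(y)=g_{ij}(h(y),y)$, a Lipschitz Riemannian metric. Consider a generator through $(h(y),y)$, parametrised by $t$, and set $\kappa_i=G_{ij}\dot y^j$. Follow it a fixed time into the past. The future light cone of the point so reached is a smooth graph near $y$, with uniformly bounded second derivatives. By achronality it lies above $h$, and it touches $h$ at $y$ with gradient $\kappa$. Thus
\[
h(y')\le h(y)+\kappa\cdot(y'-y)+C|y'-y|^2 .
\]
Adding this to the same inequality at $y'$ gives $(\kappa-\kappa')\cdot(y-y')\le C|y-y'|^2$.

Now move $y$ and $y'$ forward along their generators for equal times. The quantity $Q=G_{ij}(y)(y-y')^i(y-y')^j$ satisfies
\[
\dot Q\le CQ+2(\kappa-\kappa')\cdot(y-y')\le CQ .
\]
So the time-$\delta$ flow is a well-defined Lipschitz map on $A_\delta=\{\ell\ge\delta\}$. It increases $G$-volume by a factor of at most $\ee^{C\delta}$. Generators can always be followed to the past, so the image of this map contains all points of $B$ further than $C\delta$ from $\partial B$. Therefore $\operatorname{vol}_GA_\delta\ge\ee^{-C\delta}(\operatorname{vol}_GB-C\delta)$, which proves the claim.
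\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $y\in B$ with $\ell=\ell(y)>0$. Let $z\in H^+$ be the point reached from $(h(y),y)$ along the generator after time $\ell$. For $0<\epsilon\le\epsilon_*$, with $\epsilon_*$ small and fixed, put
\[
x_\epsilon=(h(y)-\epsilon,y),\qquad v_\epsilon=\exp^{-1}_{x_\epsilon}z,\qquad\gamma_\epsilon(s)=\exp_{x_\epsilon}(sv_\epsilon/2),\quad|s|\le1 .
\]
These geodesics are timelike and lie in $I^-(z)$, so they lie in $D$ by \eqref{past}. We write $\asymp$ for comparability with constants independent of $y$ and $\epsilon$. We have $|v_\epsilon|\asymp v^t_\epsilon\asymp\ell+\epsilon$. The quantity $-g(v_\epsilon,v_\epsilon)=-2\sigma(x_\epsilon,z)$ vanishes at $\epsilon=0$, and its $\epsilon$-derivative is $2v_\epsilon^t$. Hence
\begin{equation}
\rho^2\asymp\epsilon(\ell+\epsilon). \label{rho}
\end{equation}

The Jacobi field $Y=\partial_\epsilon\gamma_\epsilon$ and its covariant $s$-derivatives are uniformly bounded. Write $Y=\sum_iY^i\rho e_i$. Since $|e_i|\le C|e_0|\le C(\ell+\epsilon)/\rho$, each $Y^i$ is bounded in $C^3$ by $C(\ell+\epsilon)/\rho^2\le C/\epsilon$. Now $\partial_\epsilon b_{\gamma_\epsilon}=\sum_iF_i[bY^i]$, so \eqref{qei} and \eqref{rho} give
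\[
\|\partial_\epsilon b_{\gamma_\epsilon}\|_\omega\le C\epsilon^{-1}\rho^{-1}\le C\epsilon^{-3/2}\ell^{-1/2}.
\]
As $y$ varies, the geodesics $\gamma_{\epsilon_*}$ stay in a compact subset of $D$, where $w$ is bounded. Their $\rho$ is bounded below. So $\|b_{\gamma_{\epsilon_*}}\|_\omega\le C$. Integrating in $\epsilon$ gives $\|b_{\gamma_\epsilon}\|_\omega\le C(\epsilon\ell)^{-1/2}$.

Let $U$ be a neighbourhood of $p$ such that $U\cap D$ consists of points $x_\epsilon$ with $y\in B$. By \eqref{point}, for almost every $x=(t,y)\in U\cap D$,
\begin{equation}
|w(f,x)|\le\beta(x)\big(\|f\|_\omega+\|f\|_0\big),\qquad\beta(x)=C\big[(h(y)-t)\,\ell(y)\big]^{-1/2}. \label{beta}
\end{equation}
By Lemma \ref{L:ell}, $\beta\in L^r(U\cap D)$ for $1\le r<2$.

Let $f\in C_0^\infty(U\cap D)$ be real. Integrate \eqref{beta} against $|f|$ and use $w(f,f)=\|f\|_\omega^2-\|f\|_0^2$. This gives $\|f\|_\omega\le\|f\|_0+\int\beta|f|$. Also $\|f\|_0\le C\|f\|_{L^2}$. Indeed, up to a smooth kernel and a constant factor, $\omega^0_2$ is a difference of distinguished parametrices \cite{Rad}, and these map $L^2_{\rm comp}$ continuously into $H^1_{\rm loc}$ \cite[Theorem 6.5.3]{DH}. With $r'>2$ the exponent dual to $r$, we conclude that
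\begin{equation}
\|f\|_\omega+\|f\|_0\le C\|f\|_{L^{r'}}. \label{cont}
\end{equation}
By duality, \eqref{beta} now gives $\|w(\cdot,x)\|_{L^r}\le C\beta(x)$. Hence $w\in L^r((U\cap D)^2)$.
\end{proof}

\subsection{The failure of very strong censorship}

\begin{cor}
\label{C}
Let $(M,g)$ be a strongly causal four-dimensional spacetime, and let $S$ have no edge. Suppose that $\xi=0$, or that $\xi=1/6$ and $m>0$. Let $\omega$ be any Hadamard state that solves the semiclassical Einstein equations on $D$. Then $\omega$ extends to a state on the Weyl algebra of test functions supported in $\overline D$. Near the diagonal of $\overline D\times\overline D$, the difference $\omega_2-H$ is in $L^r_{\rm loc}$ for all $1\le r<2$.
\end{cor}

\begin{proof}
The equations set $\omega(T_{ab})$ equal to a local curvature tensor, which is smooth on $M$. For $\xi=0$, Theorem \ref{T3} and its time reverse therefore apply at every point of $\partial D$.

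For $\xi=1/6$, put $w_0(x)=w(x,x)$. The difference of the stress tensors of $\omega$ and $\omega^0$ is $t_{ab}+\frac16(G_{ab}+g_{ab}\Box-\nabla_a\nabla_b)w_0$, where $G_{ab}$ is now the Einstein tensor. Its trace is $-m^2w_0$. So $w_0$ is smooth up to the horizon, and $t_{ab}$ is bounded. This bound and the Hadamard form are all that the proof of Theorem \ref{T3} uses.

Finally, $D$ is locally the region on one side of a Lipschitz graph. So every test function supported in $\overline D$ is a limit of test functions supported in $D$. By \eqref{cont} and a partition of unity, $\omega_2$ and $E$ extend continuously to such functions. Since $2-2\operatorname{Re}\omega(W(f))\le\omega_2(f,f)$, so does $f\mapsto\omega(W(f))$. Positivity passes to the limit.
\end{proof}

The conclusion of the very strong conjecture thus fails for all these solutions, whatever meaning is given to ``generic''.

\begin{rem}
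On the existence of solutions: The hypotheses of the conjecture can be met. Take the universal cover of anti-de Sitter spacetime, with $S$ a static slice, $\xi=0$ and $m>0$. This spacetime is inextendible and strongly causal, and $S$ is edgeless and not a Cauchy surface. The ground state for the Friedrichs extension $A$ of the spatial operator is Hadamard on $D$ and invariant under the isometries \cite{KW}. So $\omega(T_{ab})$ is a constant multiple of $g_{ab}$, and the semiclassical equations hold for a suitable cosmological constant. The state is pure on $D$. Indeed, $A$ is bounded below by a positive constant and $C_0^\infty(S)$ is a form core, so the vectors $A^{1/4}u_0+\ii A^{-1/4}u_1$ with real $u_0,u_1\in C_0^\infty(S)$ are dense in the one-particle space.
\end{rem}

\begin{rem}
On the sharpness of the exponent: Theorem \ref{T3} is false for $r=2$. Take $m=0$ and the Rindler wedge $x>|t|$, with $\varrho^2=x^2-t^2$. Let $p$ lie on its future horizon. In the Fulling vacuum, $\omega(\Phi^2)=-1/(48\pi^2\varrho^2)$, and the conformally coupled stress tensor is that of radiation with energy density $-1/(480\pi^2\varrho^4)$ \cite{CD}. Adding $\frac16(\nabla_a\nabla_b-g_{ab}\Box)\omega(\Phi^2)$ gives the minimally coupled tensor. In the static orthonormal frame it is
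\[
\omega(T_{ab})=\frac{\operatorname{diag}(-33,-11,19,19)}{1440\pi^2\varrho^4}.
\]
Thus $\omega(T_{ab})X^aX^b\le-14(X^0)^2/(1440\pi^2\varrho^4)$ for timelike $X$. Displace this state by the classical solution $u=\lambda(x-t)^{-1/2}$. This adds $(Xu)^2\le\lambda^2(x+t)(X^0)^2\varrho^{-4}$, so for small $\lambda$ both states satisfy \eqref{energy} near $p$. Their two-point functions differ by $u\otimes u$, which is not square integrable near $(p,p)$. The conclusion with $r=2$ therefore fails for at least one of them.
\end{rem}

\section{Black hole evaporation and final remarks}
\label{sec:final}

Let $g_0$ be a strongly causal metric with the causal structure of Hawking's evaporation diagram. (See \cite{Jan} for quantum fields on such spacetimes.) Its Cauchy horizon emanates from a missing point and is not compactly generated. As noted in \cite{JA}, this puts it outside the reach of \cite{KRW}. Theorem \ref{T1} applies to $\mathcal G(g_0)$. For a generic metric in this space, a generic pure state fails to be Hadamard at every point of that same horizon.

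Theorem \ref{T3} limits what can be inferred from this. As long as the metric is smooth at the horizon and the semiclassical equations hold, the regular part of the two-point function of a minimally coupled field is integrable there. A final curvature singularity therefore cannot be deduced from a failure of integrability on a smooth semiclassical background.

Two limitations should be kept in view. The metrics in Theorem \ref{T1} are not required to solve any field equation, and the states in $\mathcal P$ obey no fall-off condition at infinity. In particular, we have not decided whether the Hadamard condition itself fails generically among solutions of the semiclassical equations. In the setting of Corollary \ref{C}, any such failure must leave $\omega_2-H$ in $L^r_{\rm loc}$ for all $r<2$.

\appendix
\section{The spaces of states and of backgrounds}

\begin{prop}
The spaces $\mathcal P$, $\mathcal G$ and $\mathcal G(g_0)$ are completely metrisable, and $\mathcal P$ is non-empty.
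\end{prop}

\begin{proof}
Deformation from an ultrastatic ground state gives a pure quasi-free Hadamard state $\omega^*$ \cite{FNW}. Let $\mathscr V$ be a countable dense rational subspace of the real test functions. Let $\mathscr W_0$ be the separable $C^*$-algebra generated by the $W(f)$ with $f\in\mathscr V$. The bound $2-2\operatorname{Re}\omega(W(f))\le\omega_2(f,f)$ makes the Weyl operators strongly continuous in $f$. So a Hadamard state is determined by its restriction to $\mathscr W_0$, and it is pure exactly when that restriction is pure.

The same bound identifies the Hadamard states homeomorphically with the pairs $(\omega,w)$ of a state on $\mathscr W_0$ and a smooth real symmetric bisolution such that
\[
\sup_{0\neq\lambda\in\mathbb Q}\lambda^{-2}\big(2-2\operatorname{Re}\omega(W(\lambda f))\big)=(\omega_2^*+w)(f,f),\qquad f\in\mathscr V .
\]
The left side is lower semicontinuous and the right side is continuous, so this is a $G_\delta$ condition. The pure states of a separable $C^*$-algebra form a $G_\delta$ set, and being quasi-free is a closed condition. So $\mathcal P$ is a $G_\delta$ subset of a completely metrisable space.

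For metrics, the jet condition and the condition that $S$ be spacelike are open on each compact set. Failure of acausality means that, for some $j$, two points of $K_j$ are joined by a causal curve whose length lies in $[1/j,j]$, measured in a complete Riemannian metric. By the limit curve theorem \cite{Ming}, the metrics for which this happens form a countable union of closed sets. So $\mathcal G$ is a $G_\delta$ subset of a Fr\'echet space, and $\mathcal G(g_0)$ is closed in $\mathcal G$.
\end{proof}

\begin{prop}
Suppose that a function $\tau$ has timelike gradient for all metrics in a space of backgrounds. Then a generic metric in that space is smoothly inextendible.
\end{prop}

\begin{proof}
Let $\mathcal I=|\Box^NR|+|g(\nabla\Box^NR,\nabla\Box^NR)|$, and let $M_j$ be a compact exhaustion of $M$. Consider the metrics for which $\mathcal I>j$ on the boundary of some compact neighbourhood $K$ of $M_j$. They form an open set.

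This set is also dense. Take $K$ large, and let $\chi$ be a cutoff that equals $1$ near $\partial K$ and is supported away from a given compact set. Multiply $g$ by $\exp(\lambda^{-N-1}\chi\cos\lambda\tau)$. This preserves the cones, and the change tends to zero in $C^N$ as $\lambda\to\infty$. On $\partial K$, the leading terms of $\Box^NR$ and of its gradient are non-vanishing multiples of $\lambda^{N+1}\cos\lambda\tau$ and $\lambda^{N+2}\sin\lambda\tau\,\nabla\tau$. So $\mathcal I\to\infty$ uniformly on $\partial K$.

For a generic metric, $\mathcal I$ is therefore unbounded on every curve that leaves all compact sets. In a smooth extension it would be bounded along a curve that reaches the boundary of $M$.
\end{proof}

\end{document}
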